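# The Amitsur–Bahturin conjecture for arbitrary Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be any Hopf algebra over a field of characteristic zero. We prove Bahturin's conjecture that every finite-dimensional associative $H$-module algebra has an integer Hopf PI-exponent. More generally, the exponent exists and is an integer for every PI algebra on which $H$ acts through a finite-dimensional algebra of operators. This covers every Hopf action on an associative algebra with exponentially bounded codimensions. The proof replaces the action by a coaction of the finite dual, and then combines a semistability theorem with a localization argument. It uses neither a classification of $H$-simple algebras nor Kemer's representability theorem.

## 1. Introduction

Throughout, $k$ is a field of characteristic zero. Algebras are associative and need not have a unit. A *PI algebra* is one that satisfies a nontrivial ordinary polynomial identity.

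Let a Hopf algebra $H$ act on an algebra $A$, so that $h(ab)=(h_{(1)}a)(h_{(2)}b)$. The *cosupport* of the action is the image $V$ of $H$ in $\operatorname{End}_k(A)$. The cosupport of a coaction $\rho:A\to A\otimes K$ is $V=\{(\mathrm{id}\otimes\varphi)\rho:\varphi\in K^*\}$. In either case, let $P_n(A)$ be the span of the multilinear maps
$$(a_1,\dots,a_n)\mapsto (h_1a_{\sigma(1)})\cdots(h_na_{\sigma(n)}),\qquad h_i\in V,\ \sigma\in S_n,$$
and put $c_n(A)=\dim P_n(A)$. For an action, this is the usual $H$-codimension $c_n^H(A)$.

**Conjecture** (Bahturin's form of Amitsur's conjecture; see [G3, §1]). *If $A$ is a finite-dimensional $H$-module algebra, then $\lim_n\sqrt[n]{c_n^H(A)}$ exists and is an integer.*

### Previous results

To my knowledge, the best previous results are the following.

* Giambruno and Zaicev [GZ] proved Amitsur's original conjecture, the case $H=k$, for all PI algebras. Work of Aljadeff, Giambruno and La Mattina, completed in [AG], extended it to gradings by finite groups.
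* Karasik [Kar] proved it for all PI algebras when $H$ is finite-dimensional and **semisimple**.
* For **finite-dimensional** $A$, Gordienko proved it when the Jacobson radical is $H$-stable [G1] and for gradings by arbitrary groups [G2]. He also proved it when $H$ is obtained from a finite-dimensional semisimple Hopf algebra by iterated Ore extensions by skew-primitive elements [G3].
* For arbitrary $H$, Gordienko [G3] reduced the conjecture to a property of $H$-simple algebras, called Property (\*), which remained open. For finite-dimensional $H$-simple algebras he proved that the limit exists, without proving integrality [G4]. The case $A=k[x]/(x^2)$ is treated in [AGV1].

The statement is false for actions of bialgebras [GJJ].

### New results

**Theorem A.** *Let $H$ be any Hopf algebra, and let $A$ be a non-nilpotent PI $H$-module algebra with finite-dimensional cosupport. There are an integer $d\ge1$ and constants $C_1,C_2,r>0$ such that*
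$$C_1n^{-r}d^n\le c_n(A)\le C_2n^rd^n\qquad(n\ge1).\tag{1}$$

Nilpotent algebras have exponent $0$, so Theorem A proves the conjecture. It also removes the semisimplicity hypothesis from Karasik's theorem on the exponent.

The PI and cosupport hypotheses are necessary for (1). Indeed, $c_1(A)=\dim V$, and $c_n(A)\ge n!$ for all $n$ if $A$ is not PI.

We deduce Theorem A from a theorem about coactions. A unital ring is *stably finite* (or weakly finite) if $XY=1$ implies $YX=1$ for square matrices over it.

**Theorem B.** *Let $K$ be a stably finite Hopf algebra, and let $A$ be a non-nilpotent PI $K$-comodule algebra with finite-dimensional cosupport. Then (1) holds for an integer $d\ge1$.*

Group algebras in characteristic zero are stably finite, by a theorem of Kaplansky [Kap]. So every PI algebra graded by an arbitrary group, with finite support, has an integer graded exponent.

**Theorem C.** *In Theorem A or B, suppose that $k$ is algebraically closed and $\dim A<\infty$. Let $J$ be the largest nilpotent $V$-stable ideal. Write $A/J=B_1\times\dots\times B_m$ as a product of unital $V$-simple algebras, and lift their units to idempotents $e_i\in A$. Then*
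$$d=\max\Big\{\sum_{j=1}^l\dim B_{i_j}\ :\ i_1,\dots,i_l\text{ distinct},\ \ e_{i_1}Ae_{i_2}\cdots Ae_{i_l}\ne0\Big\}.$$
*In particular, $d=\dim A$ if $A$ is $H$-simple.*

### Method and credit

The starting point is the duality of Agore, Gordienko and Vercruysse [AGV], developed over fields in [AGV2]. In it, cosupports are dual to supports, and acting and coacting Hopf algebras correspond under the finite dual. We need only an elementary instance, Lemma 2.1. What it gains is that the finite dual of *any* Hopf algebra is stably finite. This makes Skryabin's projectivity theorem [Sk] available.

There are then two main steps.

1. A finite-dimensional comodule algebra without nonzero nilpotent costable ideals is semistable in the sense of invariant theory (§3).
2. Polynomials with many alternating sets of the maximal possible size $t$ produce a homomorphism to such an algebra of dimension $t$ over an extension field, with spanning image (§4).

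The index in §4 and the Grassmann reduction in §6 are due to Kemer. The use of alternating sets to represent determinants and absorb traces goes back to Razmyslov and Zubrilin; see [KKR]. Adding a determinant line to test semistability follows King [Ki].

## 2. Preliminaries

### 2.1. From actions to coactions

**Lemma 2.1.** *If $H$ acts on $A$ with finite-dimensional cosupport $V$, then $A$ is a comodule algebra over the finite dual $H^\circ$, with the same cosupport. The Hopf algebra $H^\circ$ is stably finite.*

*Proof.* Since $V$ is a finite-dimensional quotient algebra of $H$, its dual $V^*$ is a subcoalgebra of $H^\circ$. Take dual bases $h_i$ of $V$ and $h^i$ of $V^*$. Then $\rho(a)=\sum_i h_ia\otimes h^i$ is a coaction with cosupport $V$. Pairing $\rho(ab)$ and $\rho(a)\rho(b)$ with $h\in H$ gives $h(ab)$ and $(h_{(1)}a)(h_{(2)}b)$. Hence $\rho$ is multiplicative.

The coalgebra $H$ is the union of its finite-dimensional subcoalgebras $D$. So $H^\circ\subseteq H^*$ embeds as a unital algebra in $\prod_D D^*$. A product of finite-dimensional algebras is stably finite. ∎

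Thus Theorem B implies Theorem A.

### 2.2. $V$-algebras

Fix a stably finite Hopf algebra $K$ and a finite-dimensional subcoalgebra $C\subseteq K$. Put $V=C^*$ and $v=\dim V$. A **$V$-algebra** is a $K$-comodule algebra $A$ with $\rho(A)\subseteq A\otimes C$. In Theorem B we take for $C$ the support, that is, the coefficient coalgebra of $\rho$. Its dual is the cosupport.

Equivalently, a $V$-algebra is an algebra and a $V$-module such that, for dual bases,
$$\sum_l h_l(ab)\otimes h^l=\sum_{i,j}(h_ia)(h_jb)\otimes h^ih^j .$$
This has the following consequences.

* *Leibniz rule:* each $h(ab)$ is a fixed linear combination of the products $(h_ia)(h_jb)$.
* $V$-algebras are closed under direct products, $V$-stable subalgebras, quotients by $V$-stable ideals (*$V$-ideals*), and extension of scalars.
* The $V$-stable subspaces are exactly the subcomodules. A product of two of them is again $V$-stable.

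A *multilinear $V$-polynomial* is a formal linear combination of monomials $(h_1z_{\sigma(1)})\cdots(h_nz_{\sigma(n)})$ with arbitrary $h_i\in V$. It defines a linear map $A^{\otimes n}\to A$. By the Leibniz rule, these maps are closed under substitution into one another.

For $m\le\infty$, let $W_m(A)$ be the $V$-algebra of functions $A^m\to A$ generated by the coordinate functions $x_1,x_2,\dots$. This is the relatively free algebra of rank $m$. It satisfies all $V$-identities of $A$, and every assignment $x_i\mapsto w_i\in W_m(A)$ extends to an endomorphism. The algebra $W_\infty(A)$ has exactly the same $V$-identities as $A$.

### 2.3. Results used without proof

Write $S^\lambda$ for the irreducible $S_n$-module indexed by a partition $\lambda$. We say that $\lambda$ lies in the *$(a,b)$-hook* if $\lambda_{a+1}\le b$.

**(F1)** For a PI algebra, the partitions occurring in the spaces of ordinary multilinear polynomial maps lie in one hook [AR]. If the algebra is finitely generated, it satisfies a Capelli identity [Kem], so one can take $b=0$. Finitely generated PI algebras have polynomially bounded growth, by Shirshov's height theorem [KKR]. A tensor product of two PI algebras is PI [Re].

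**(F2)** [BR] The module $S^\lambda$ occurs in the signed tensor power $(k^{a|b})^{\otimes n}$ if and only if $\lambda$ lies in the $(a,b)$-hook. In that case $S^\lambda$ has a nonzero vector that is symmetric in each of $a$ sets and alternating in each of $b$ sets, where these possibly empty sets partition $\{1,\dots,n\}$.

**(F3)** [Sk, Propositions 2.2(f) and 3.7, Theorem 4.2] Stable finiteness of an algebra is preserved by field extension. Let $B$ be a finite-dimensional unital comodule algebra over a stably finite Hopf algebra.

* If some maximal ideal of $B$ contains no nonzero costable ideal, then $B$ has no nonzero proper costable ideals.
* If $B$ has no nonzero proper costable ideals, then $B$ is Frobenius and every Hopf module over $B$ is projective as a $B$-module.

Here a *Hopf module* is a right $B$-module $M$ with a coaction satisfying $\rho(mb)=\rho(m)\rho(b)$.

**(F4)** [Kf] Let a reductive group act on an affine variety over an algebraically closed field. Disjoint closed invariant subsets are separated by an invariant function. If a closed invariant subset $Z$ meets the orbit closure of $x$, then $\lim_{\tau\to0}\lambda(\tau)x\in Z$ for some one-parameter subgroup $\lambda$.

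We also use Schur–Weyl duality, the Pieri and branching rules, the hook formula, and the first fundamental theorem of invariant theory for $GL$.

**Lemma 2.2** (cf. [Be]). *If $A$ is a PI $V$-algebra, then the partitions occurring in the $S_n$-modules $P_n(A)$ lie in one hook. If $A$ is also finitely generated, they have a bounded number of rows.*

*Proof.* Let $P_n^{\rm ord}(A)$ be the space of ordinary multilinear polynomial maps. The map
$$f\otimes h_1\otimes\dots\otimes h_n\mapsto f(h_1z_1,\dots,h_nz_n)$$
is an equivariant surjection $P_n^{\rm ord}(A)\otimes V^{\otimes n}\to P_n(A)$. Now apply (F1), (F2) and the isomorphism $(k^{a|b})^{\otimes n}\otimes V^{\otimes n}\cong(k^{av|bv})^{\otimes n}$. ∎

For vectors $w_1,\dots,w_t$ we write
$$[w_1,\dots,w_t]=\sum_{\sigma\in S_t}\operatorname{sgn}(\sigma)\,w_{\sigma(1)}\otimes\dots\otimes w_{\sigma(t)}.$$

## 3. Semistability

In this section $L\supseteq k$ is an algebraically closed field. We let $B$ be a $V$-algebra of finite dimension $t\ge1$ over $L$, on which $V$ acts $L$-linearly. We assume that $B$ is **$V$-semisimple**, meaning that it has no nonzero nilpotent $V$-ideal. Its Jacobson radical need not vanish.

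Adjoin a unit with $\rho(1)=1\otimes1$. The result $B^+$ is a comodule algebra over the stably finite Hopf algebra $L\otimes K$. Its nilpotent ideals lie in $B$, so it has no nonzero nilpotent costable ideal.

**Lemma 3.1.** *The comodule algebra $B^+$ is a product of comodule algebras without nonzero proper costable ideals. It is Frobenius, and its Hopf modules are projective.*

*Proof.* For each maximal ideal of $B^+$, take the largest costable ideal $Q$ contained in it. By (F3), $B^+/Q$ has no nonzero proper costable ideals. Hence distinct ideals $Q$ are comaximal. Their intersection is costable and lies in the Jacobson radical, so it is zero. Therefore $B^+=\prod_Q B^+/Q$, and every Hopf module $M$ is the product of the Hopf modules $M/MQ$. Apply (F3) again. ∎

**Lemma 3.2.** *Let $B=\bigoplus_{i\in\mathbb Z}B_{(i)}$ as a vector space, and put $F^i=\bigoplus_{j\ge i}B_{(j)}$. Suppose that each $F^i$ is $V$-stable and $F^iF^j\subseteq F^{i+j}$. Then*
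$$\sum_i i\dim B_{(i)}\le0.$$

*Proof.* Replace $B$ by $B^+$, with the new unit in degree $0$. The filtration remains costable and multiplicative, and the sum is unchanged.

Let $O=L[[\tau]]$. Extend the coaction $L((\tau))$-linearly to $B((\tau))$, and put
$$\Gamma=\sum_i\tau^{-i}OF^i=\bigoplus_i\tau^{-i}OB_{(i)},\qquad M=B[[\tau]]+\Gamma\, B[[\tau]].$$
Both are costable $O$-lattices in $B((\tau))$. We have $\Gamma^2\subseteq\Gamma$, and hence $\Gamma M\subseteq M$. Also, $M$ is a right $B[[\tau]]$-module.

The quotient $P=M/\tau M$ is a Hopf module over $B$, so it is projective by Lemma 3.1. A $B$-linear section $P\to M$ extends to a $B[[\tau]]$-linear map $P\otimes_LO\to M$. This is a map of finite free $O$-modules that is bijective modulo $\tau$, so it is an isomorphism.

Inverting $\tau$ gives $P\otimes_L L((\tau))\cong B((\tau))$ as right modules. By the Noether–Deuring theorem, $P\cong B$. Therefore $M=gB[[\tau]]$ for a unit $g$ of $B((\tau))$. Since $\Gamma g\subseteq M$, we obtain
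$$g^{-1}\Gamma g\subseteq B[[\tau]].\tag{2}$$

The algebra $B((\tau))$ has a nondegenerate bilinear form with $(ag,b)=(a,gb)$, because $B$ is Frobenius. So left and right multiplication by $g$ have the same determinant, and conjugation by $g$ has determinant $1$.

The evident $O$-basis of $\Gamma$ has determinant $\tau^{-\sum i\dim B_{(i)}}$ with respect to a homogeneous basis of $B$. By (2), this determinant lies in $O$. ∎

A *multiplication operator* in a set of variables is a composition of elements of $V$ and of left and right multiplications by multilinear $V$-polynomials, in which each variable occurs exactly once.

**Proposition 3.3.** *Let $b_1,\dots,b_t$ be a basis of $B$, and put $\omega=[b_1,\dots,b_t]$. There is an integer $q_0\ge1$ with the following property. For every positive multiple $q$ of $q_0$ there are multiplication operators $T_1,\dots,T_j$, whose sets of variables partition $\{y_1,\dots,y_{qt}\}$, such that the multilinear function*
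$$\Theta(y_1,\dots,y_{qt})=\operatorname{tr}_B(T_1)\cdots\operatorname{tr}_B(T_j)$$
*satisfies $\Theta(\omega^{\otimes q})\ne0$.*

*Proof.* Let $\mathbf m$ be the multiplication of $B$, and let $h_1,\dots,h_v$ be a basis of $V$. The group $GL(B)$ acts on
$$X=\operatorname{Hom}(B\otimes B,B)\oplus\operatorname{End}(B)^{v}\oplus\textstyle\bigwedge^tB.$$
Let $x=(\mathbf m,h_1,\dots,h_v,\omega)\in X$, and let $Z$ be the subspace on which the last component vanishes.

Suppose the orbit closure of $x$ meets $Z$. Take $\lambda$ as in (F4), and let $B_{(i)}$ be the subspace on which $\lambda(\tau)$ acts by $\tau^i$. Existence of the limit says that the associated filtration is multiplicative and $V$-stable. Vanishing of the last component in the limit says that $\sum i\dim B_{(i)}>0$. This contradicts Lemma 3.2.

So some invariant vanishes on $Z$ but not at $x$. One of its multihomogeneous components has degree $q_0\ge1$ in the last summand and is nonzero at $x$. By the first fundamental theorem, some complete contraction of $\omega^{\otimes q_0}$ with copies of $\mathbf m$ and of the $h_i$ is nonzero.

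Regard the tensor factors of $\omega^{\otimes q_0}$ as variables $y_1,\dots,y_{q_0t}$. Draw the contraction as a directed graph whose vertices are these variables and the copies of $\mathbf m$ and of the $h_i$. Each vertex has exactly one outgoing edge. So each connected component is a directed cycle with trees feeding into it. The trees compute multilinear $V$-polynomials, and the component computes the trace of a multiplication operator.

This proves the assertion for $q=q_0$. For multiples of $q_0$, multiply copies of $\Theta$ in disjoint variables. ∎

## 4. Constructing a $V$-semisimple algebra

A $V$-algebra $A$ has *bounded height* if the partitions occurring in all the $P_n(A)$ have at most $m$ rows, for some fixed $m$. In that case every multilinear polynomial alternating in $m+1$ variables vanishes on $A$.

In this section and the next, $A$ is non-nilpotent and has bounded height. Alternating sets of variables are always understood to be disjoint.

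Let $t=t(A)\ge1$ be the largest integer such that there are multilinear non-identities of $A$ with arbitrarily many alternating sets of size $t$. Let $s\ge0$ be the largest integer such that there are multilinear non-identities with $s$ alternating sets of size $t+1$ and arbitrarily many of size $t$. Choose $\mu\ge1$ such that

> every multilinear $V$-polynomial with $s+1$ alternating sets of size $t+1$ and $\mu$ alternating sets of size $t$ vanishes on $A$.

Put $\gamma=s(t+1)+\mu t$ and $W=W_\infty(A)$.

### 4.1. Kemer forms

Let $G=S_{t+1}^{\,s}\times S_t^{\,\mu}\subseteq S_\gamma$. Take a multilinear $V$-monomial $M$ in letters $z_1,\dots,z_m$, $y_1,\dots,y_\gamma$, $u_1,\dots,u_r$. Fix elements $b_i,d_i\in W$, which we call the *constants*. The linear map $\Phi:W^{\otimes m}\to W$ given by
$$\Phi(w_1\otimes\dots\otimes w_m)=\sum_{\sigma\in G}\operatorname{sgn}(\sigma)\,M(w_1,\dots,w_m;\,b_{\sigma(1)},\dots,b_{\sigma(\gamma)};\,d_1,\dots,d_r)$$
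is called a *Kemer form* with $m$ arguments. Adjacent letters $u_i$ can be merged into one, so we can always arrange that
$$r\le m+\gamma+1.\tag{3}$$

Let $\mathcal N_m\subseteq W^{\otimes m}$ be the common kernel of all Kemer forms with $m$ arguments. Put $\mathcal N=\bigoplus_{m\ge1}\mathcal N_m$.

**Lemma 4.1.**

1. *$\mathcal N$ is a two-sided ideal of the tensor algebra $T(W)$. It is stable under permutations of tensor factors.*
2. *$\mathcal N$ is stable under applying, to one tensor factor, an element of $V$ or a left or right multiplication by an element of $W$.*
3. *$\mathcal N$ contains every tensor that is antisymmetric in some $t+1$ positions.*
4. *$\mathcal N$ is stable under $V$-algebra endomorphisms of $W$.*

*Proof.* Permuting the arguments of a Kemer form, or fixing one of them, gives a Kemer form. This proves (1). Part (2) follows from the Leibniz rule, and part (3) from the choice of $\mu$.

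For (4), let $\zeta\in\mathcal N_m$, let $\varphi$ be an endomorphism, and let $\Phi$ be a Kemer form. Replace the constants of $\Phi$ by distinct free generators not occurring in $\zeta$. The resulting Kemer form $\Phi'$ satisfies $\Phi'(\zeta)=0$. Apply an endomorphism that agrees with $\varphi$ on the generators occurring in $\zeta$ and sends the new generators to the original constants. This gives $\Phi(\varphi^{\otimes m}\zeta)=0$. ∎

### 4.2. A commutative ring and an algebra of rank $t$

Let $\Lambda\subseteq W^{\otimes t}$ be the span of all brackets $[w_1,\dots,w_t]$. Let $R=\bigoplus_{q\geq 0} R_q$ be the unital subalgebra of $T(W)/\mathcal N$ generated by $\Lambda$, where $R_q$ is the image of $\Lambda^{\otimes q}$. Put
$$p=[x_1,\dots,x_t].$$
We use the same notation for a bracket and for its image in $R$.

**Lemma 4.2.** *The ring $R$ is commutative, and $p$ is not nilpotent in $R$.*

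*Proof.* By Pieri's rule, $\Lambda^{\otimes q}$ is the sum of one Schur module of shape $(q^t)$ and of Schur modules with more than $t$ rows. The latter lie in $\mathcal N$, by Lemma 4.1(1) and (3). The former is spanned by the tensors $[w_1,\dots,w_t]^{\otimes q}$, so it is fixed by permutations of the $q$ blocks. Hence $R$ is commutative, and $R_q$ is spanned by the $q$-th powers of brackets.

If $p^q=0$, then Lemma 4.1(4) gives $R_q=0$. But there is a multilinear non-identity with $s$ alternating sets of size $t+1$ and $\mu+q$ alternating sets of size $t$. Take a nonzero evaluation in $W$, and fix the values of all variables outside $q$ of the sets of size $t$. The result is a linear combination of Kemer forms that is nonzero on $\Lambda^{\otimes q}$. So $R_q\ne0$. ∎

The algebra $R\otimes W$ is a $V$-algebra over $R$. Let $\mathfrak b$ be the kernel of the concatenation map $R\otimes W\to T(W)/\mathcal N$. By Lemma 4.1(1) and (2), $\mathfrak b$ is an $R$-submodule and a $V$-ideal. Put
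$$E=(R\otimes W)/\mathfrak b .$$

Define $R$-linear maps $\beta_i:R\otimes W\to R$ by
$$\beta_i(w)=[x_1,\dots,x_{i-1},w,x_{i+1},\dots,x_t].$$
They kill $\mathfrak b$, by Lemma 4.1(1). They satisfy $\beta_i(x_j)=\delta_{ij}p$ for $1\le i,j\le t$.

Antisymmetrizing $x_1\otimes\dots\otimes x_t\otimes w$ and using Lemma 4.1(3) gives Cramer's rule:
$$p\,w=\sum_{i=1}^t\beta_i(w)\,x_i\quad\text{in }E\qquad(w\in W).\tag{4}$$
Consequently **$E[1/p]$ is a $V$-algebra that is free over the nonzero ring $R[1/p]$, with basis $x_1,\dots,x_t$.**

### 4.3. A nilpotence lemma

**Lemma 4.3.** *Let $e=\sum_{j=1}^t\alpha_j\otimes x_j$, with all $\alpha_j$ in the same component $R_a$. Suppose the image of $e$ lies in a nilpotent $V$-ideal of $E[1/p]$. Then every $\alpha_i$ is nilpotent in $R[1/p]$.*

*Proof.* Suppose the $\nu$-th power of the ideal is zero.

*Step 1.* We show that there is an integer $b\geq 0$ such that
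$$p^b\,w_0(h_1e)w_1\cdots(h_\nu e)w_\nu\in\mathfrak b\qquad\text{for all }h_i\in V,\ w_i\in W\cup\{1\}.\tag{5}$$
Without the factor $p^b$, these products vanish in $E[1/p]$. Only finitely many of them have all $h_i$ in a fixed basis of $V$ and all $w_i\in\{1,x_1,\dots,x_t\}$. A single power $p^{b'}$ kills these in $E$. By (4), $b=b'+\nu+1$ then works in general.

*Step 2.* Lift each $\alpha_j$ to $\tilde\alpha_j\in\Lambda^{\otimes a}$, and put
$$\tilde e=\sum_j\tilde\alpha_j\otimes x_j,\qquad \ell=b+a\nu,\qquad Q=\nu(\gamma+\ell t+1),\qquad \zeta=p^{\otimes\ell}\otimes\tilde e^{\otimes Q}.$$
We claim that $\zeta\in\mathcal N$. Let $\Phi$ be a Kemer form with the appropriate number of arguments, defined by a monomial $M$.

In the word $M$, mark the $\gamma$ letters $y_i$ and the $\ell t$ letters that receive $p^{\otimes\ell}$. The unmarked letters form at most $\gamma+\ell t+1$ segments. There are $Q$ letters that receive the last tensor factor of a copy of $\tilde e$. So some segment $\Delta$ contains at least $\nu$ of them. Since $\zeta$ is symmetric in the copies of $\tilde e$, we may assume that $\nu$ of these letters belong to the first $\nu$ copies and occur in that order.

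By commutativity of $R$ and Lemma 4.1(1), exchanging two $\Lambda$-blocks of a tensor changes it by an element of $\mathcal N$. Exchange the $a\nu$ coefficient blocks of the first $\nu$ copies of $\tilde e$ with $a\nu$ of the initial blocks $p$. Modulo $\mathcal N$, the tensor $\zeta$ becomes
$$\sum_{j_1,\dots,j_\nu}\big(p^{\otimes b}\otimes\tilde\alpha_{j_1}\otimes\dots\otimes\tilde\alpha_{j_\nu}\big)\otimes(p^{\otimes a}\otimes x_{j_1})\otimes\dots\otimes(p^{\otimes a}\otimes x_{j_\nu})\otimes\tilde e^{\otimes(Q-\nu)}.$$

Expand the $\nu$ factors $p^{\otimes a}$ and the factor $\tilde e^{\otimes(Q-\nu)}$ into pure tensors, and fix one term of this expansion. The segment $\Delta$ then takes a value
$$w_0(h_1x_{j_1})w_1\cdots(h_\nu x_{j_\nu})w_\nu .$$
Since $\Delta$ contains no marked letter, the elements $w_i\in W\cup\{1\}$ and $h_i\in V$ depend neither on $j_1,\dots,j_\nu$ nor on $\sigma\in G$.

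Replace $\Delta$ by one new argument, and treat the other unmarked letters as constants. This gives a Kemer form $\Psi$ with $\ell t+1$ arguments. The chosen term contributes to $\Phi(\zeta)$ the value
$$\Psi\Big(\sum_{j_1,\dots,j_\nu}p^{\otimes b}\otimes\tilde\alpha_{j_1}\otimes\dots\otimes\tilde\alpha_{j_\nu}\otimes w_0(h_1x_{j_1})w_1\cdots(h_\nu x_{j_\nu})w_\nu\Big).$$
The tensor in parentheses represents the element (5), so it lies in $\mathcal N$. Every contribution therefore vanishes, and $\zeta\in\mathcal N$.

*Step 3.* Fix $i$. Insert the generators $x_j$, for $j\le t$ and $j\ne i$, around the last factor of each copy of $\tilde e$ in $\zeta$. Antisymmetrize each resulting group of $t$ factors. By Lemma 4.1(1), the tensor obtained lies in $\mathcal N$. Hence
$$0=p^\ell\beta_i(e)^Q=p^{\ell+Q}\alpha_i^Q\quad\text{in }R.\qquad∎$$

**Proposition 4.4.** *There is a unital $k$-algebra homomorphism $\chi:R[1/p]\to L$ to an algebraically closed field such that the $t$-dimensional $L$-algebra*
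$$B=L\otimes_{R[1/p]}E[1/p]$$
*is $V$-semisimple.*

*Proof.* Let $D\subseteq R[1/p]$ be the unital $k$-subalgebra generated by the structure constants $\beta_l(x_ix_j)/p$ and $\beta_l(hx_i)/p$, where $i,j,l\le t$ and $h\in V$. It is finitely generated, hence Noetherian, and its elements have degree zero. The module $E_D=\bigoplus_{i\le t} Dx_i$ is a $V$-subalgebra of $E[1/p]$.

Let $\mathfrak q$ be a minimal prime of $D$. Then $D_{\mathfrak q}$ is a local Artinian ring; call its residue field $\kappa$. The localization of $R[1/p]$ at $D\setminus\mathfrak q$ contains $D_{\mathfrak q}$, so it is nonzero. Every prime of it lies over $\mathfrak q$. Hence there is a homomorphism $\chi:R[1/p]\to L$, with $L$ algebraically closed, such that $D\cap\ker\chi=\mathfrak q$. For this $\chi$ we have $B=L\otimes_\kappa\bar E$, where $\bar E=\kappa\otimes_DE_D$.

Suppose $B$ is not $V$-semisimple. By the Leibniz rule, the largest nilpotent $V$-ideal of a finite-dimensional $V$-algebra $Y$ is $\{y:Vy\subseteq\operatorname{rad}Y\}$. In characteristic zero its formation commutes with field extension. So $\bar E$ has a nonzero nilpotent $V$-ideal. Let $I\subseteq E_D$ be its preimage.

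Since $\mathfrak qD_{\mathfrak q}$ is nilpotent, $(I_{\mathfrak q})^\nu=0$ for some $\nu$. The $D$-module $I^\nu$ is finitely generated, so $fI^\nu=0$ for some $f\in D\setminus\mathfrak q$. Thus the $R[1/p]$-span of $fI$ is a nilpotent $V$-ideal of $E[1/p]$.

The image of $fI$ in $\bar E$ is nonzero, so some element of $fI$ has a coordinate outside $\mathfrak q$. Multiply that element by a power of $p$ to clear denominators. We obtain an element $e=\sum\alpha_j\otimes x_j$ as in Lemma 4.3, with $\chi(\alpha_i)\ne0$ for some $i$. This contradicts that lemma. ∎

## 5. Non-identities with boundedly many extra variables

The definition of $t(A)$ places no bound on the number of variables outside the alternating sets. Combining §3 and §4 supplies one.

**Proposition 5.1.** *Let $A$, $t$ and $W$ be as in §4, and let $\Sigma$ be any spanning set of $W$. There are elements $a_1,\dots,a_t\in\Sigma$ and integers $q_0\ge1$, $r_0\ge0$ with the following property. For each positive multiple $q$ of $q_0$, there are an integer $r\le r_0$, a tensor $\eta\in W^{\otimes r}$ and a multilinear $V$-polynomial $F$ of degree $qt+r$ such that*
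$$F\big([a_1,\dots,a_t]^{\otimes q}\otimes\eta\big)\ne0 .$$

*Proof.* Take $\chi$ and $B$ from Proposition 4.4, and let $\pi:W\to B$ be the natural homomorphism. Its image spans $B$ over $L$. Choose $a_i\in\Sigma$ such that $\pi a_1,\dots,\pi a_t$ is a basis of $B$. Let $q_0$, $T_1,\dots,T_j$ and $\Theta$ be given by Proposition 3.3 for this basis and for $q$.

By Lemma 4.1(1), the bracket induces an alternating $R$-multilinear map $E^t\to R$. Therefore
$$\chi([w_1,\dots,w_t])=\chi(p)\det(\pi w_1,\dots,\pi w_t),\tag{6}$$
where the determinant is taken in the basis $\pi x_1,\dots,\pi x_t$.

For an operator $T$ on $W$, define an operator $\delta(T)$ on $\Lambda$ by
$$\delta(T)[w_1,\dots,w_t]=\sum_{i=1}^t[w_1,\dots,Tw_i,\dots,w_t].$$
Suppose $T=T(y)$ is a multiplication operator evaluated at elements $y$ of $W$. Then $\pi\circ T(y)=T(\pi y)\circ\pi$. So (6) gives
$$\chi\big(\delta(T(y))\xi\big)=\operatorname{tr}_B\big(T(\pi y)\big)\,\chi(\xi)\qquad(\xi\in\Lambda).$$

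Define a multilinear map $\Xi:W^{qt}\to\Lambda$ by
$$\Xi(y)=\delta(T_1(y))\cdots\delta(T_j(y))\,p.$$
Then $\chi(\Xi(y))=\Theta(\pi y)\chi(p)$. Hence the tensor $\xi=\Xi([a_1,\dots,a_t]^{\otimes q})$ satisfies $\chi(\xi)\ne0$. In particular, $\xi\notin\mathcal N$.

So some Kemer form $\Phi$ with $t$ arguments has $\Phi(\xi)\ne0$. By (3), we may take it to have at most $2\gamma+t+1$ constants. The map $\Phi\circ\Xi$ is obtained from a multilinear $V$-polynomial $F$ in $y_1,\dots,y_{qt}$ and some further variables, by evaluating the further variables at $x_1,\dots,x_t$ and at the constants of $\Phi$. Thus $r_0=2\gamma+2t+1$ works. ∎

## 6. Proof of Theorems A and B

### 6.1. Two estimates

**Lemma 6.1.** *If $A$ is a non-nilpotent PI $V$-algebra of bounded height, then $c_n(A)\le C_2n^r\,t(A)^n$ for some $C_2$ and $r$.*

*Proof.* Write $P_n(A)=\bigoplus_\lambda m_\lambda S^\lambda$, where every $\lambda$ that occurs has at most $m$ rows. By Schur–Weyl duality, $\sum_\lambda m_\lambda$ is at most the dimension of the degree $n$ part of $W_m(A)$. This algebra is PI and is generated by $mv$ elements. So $\sum_\lambda m_\lambda$ is polynomially bounded, by (F1).

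Put $t=t(A)$. For some $s_1$, every multilinear polynomial with $s_1$ alternating sets of size $t+1$ vanishes on $A$. The module $S^\lambda$ contains a nonzero vector alternating in $\lambda_{t+1}$ such sets. Hence $m_\lambda\ne0$ implies $\lambda_{t+1}<s_1$, and then at most $ms_1$ boxes of $\lambda$ lie below row $t$.

A standard tableau of shape $\lambda$ is determined by the entries of those boxes and by the rows of the remaining entries. So $\dim S^\lambda\le n^{ms_1}t^n$. ∎

**Lemma 6.2.** *Let $A$ be a non-nilpotent $V$-algebra. Let $t_0,t_1,r_0\ge0$ and $q_0\ge1$ be integers with $t=t_0+t_1\ge1$. Suppose that for every positive multiple $q$ of $q_0$ there is an $n'$ with $qt\le n'\le qt+r_0$ such that $P_{n'}(A)$ has a constituent $S^\lambda$ whose diagram contains both $(q^{t_0})$ and $(t_1^{\,q})$. Then $c_n(A)\ge C_1n^{-r}t^n$ for some $C_1>0$ and $r$.*

*Proof.* Let $q\ge t$, and let $\theta$ be the union of the two rectangles. It has $qt-t_0t_1$ boxes. The $t_0t_1$ boxes common to both rectangles have hook lengths at most $2q$. The other boxes form $t_0$ row segments and $t_1$ column segments. Within each segment, the hook lengths are distinct and at most $q+t$.

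The branching rule, the hook formula and Stirling's formula give
$$c_{n'}(A)\ge\dim S^\theta\ge\frac{(qt-t_0t_1)!}{(2q)^{t_0t_1}\,((q+t)!)^t}\ge C'q^{-r'}t^{qt},$$
with $C'>0$ and $r'$ independent of $q$.

Monomials of degree $n+1$ arise from monomials of degree $n$ by substituting a product $(hz_i)(h'z_j)$ for one variable, where $h$ and $h'$ run through a basis of $V$. Therefore
$$c_{n+1}(A)\le v^2n(n+1)\,c_n(A).$$
Given a large $n$, choose the least multiple $q$ of $q_0$ with $qt\ge n$. Then $0\le n'-n\le q_0t+r_0$, and the two displayed inequalities give the bound. The finitely many remaining $n$ are covered by $c_n(A)\ge1$. ∎

### 6.2. Algebras of bounded height

**Proposition 6.3.** *A non-nilpotent PI $V$-algebra $A$ of bounded height satisfies (1) with $d=t(A)$.*

*Proof.* The upper bound is Lemma 6.1. For the lower bound, take $\zeta=[a_1,\dots,a_t]^{\otimes q}\otimes\eta$ from Proposition 5.1, and put $n'=qt+r$.

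Evaluation is a nonzero $S_{n'}$-invariant pairing $P_{n'}(A)\times kS_{n'}\zeta\to W$. Irreducible representations of symmetric groups are self-dual, so the two modules have a common constituent $S^\lambda$. Under the subgroup $S_{qt}$, the generator $\zeta$ is isotypic of type $(q^t)$. By the branching rule, $\lambda$ contains $(q^t)$. Apply Lemma 6.2 with $t_1=0$. ∎

### 6.3. The general case

Let $A$ be any non-nilpotent PI $V$-algebra. By Lemma 2.2, all partitions occurring in the $P_n(A)$ lie in some $(a,b)$-hook.

Put $K'=K\otimes k[\mathbb Z/2]$. As an algebra $K'\cong K\times K$, so it is stably finite. Put $V'=(C\otimes k[\mathbb Z/2])^*$. A $V'$-algebra is a $\mathbb Z/2$-graded $V$-algebra on which $V$ preserves the grading. Everything proved so far applies to $V'$-algebras.

Let $\mathbb G$ be the Grassmann algebra of countable rank. Then $A\otimes\mathbb G$, graded by the second factor, is a $V'$-algebra. It is PI by (F1). Let
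$$\tilde A=W_{a+b}(A\otimes\mathbb G)$$
be its relatively free $V'$-algebra of rank $a+b$. This is a finitely generated PI algebra, so it has bounded height by Lemma 2.2.

For a multilinear $V$-polynomial $f$, define a multilinear $V'$-polynomial $\hat f$ as follows. On homogeneous arguments, multiply each monomial of $f$ by the sign of the permutation that it induces on the odd arguments. The linear map $f\mapsto\hat f$ is $S_n$-equivariant if $S_n$ acts on tensors of homogeneous arguments with the usual Koszul signs. For homogeneous $g_i\in\mathbb G$,
$$\hat f(a_1\otimes g_1,\dots,a_n\otimes g_n)=f(a_1,\dots,a_n)\otimes g_1\cdots g_n.\tag{7}$$

**Lemma 6.4.** *The polynomial $f$ vanishes on $A$ if and only if $\hat f$ vanishes on $\tilde A$.*

*Proof.* If $f$ vanishes on $A$, then $\hat f$ vanishes on $A\otimes\mathbb G$ by (7), and hence on $\tilde A$.

Suppose $f\ne0$ in $P_n(A)$. By (F2), the $S_n$-module generated by $f$ contains a nonzero $f_1$ that is symmetric in each of $a$ sets and alternating in each of $b$ sets, where these sets partition the variables. Declare the variables in the first $a$ sets even and the others odd.

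By (7), on arguments of these parities in $A\otimes\mathbb G$, the map $\hat f_1$ is nonzero and is symmetric in each of the $a+b$ sets. By polarization, it has a nonzero value at a substitution that is constant on each set. Such a substitution uses at most $a+b$ elements, so $\hat f_1$ does not vanish on $\tilde A$. By equivariance, neither does $\hat f$. ∎

In particular, $\tilde A$ is not nilpotent. Put $t=t(\tilde A)$. Lemmas 6.4 and 6.1 give the upper bound
$$c_n(A)\le c_n(\tilde A)\le C_2n^rt^n,$$
where $c_n(\tilde A)$ is computed with respect to $V'$.

For the lower bound, apply Proposition 5.1 to $\tilde A$, taking for $\Sigma$ the set of homogeneous elements of $W=W_\infty(\tilde A)$. Order the resulting elements so that $a_1,\dots,a_{t_0}$ are even and the remaining $t_1=t-t_0$ are odd. Let $\omega_0$ and $\omega_1$ be the brackets of these two lists.

The tensor $[a_1,\dots,a_t]$ is a linear combination of permutations of $\omega_0\otimes\omega_1$. Hence, for each positive multiple $q$ of $q_0$, some multilinear $V'$-polynomial of degree $n'$, with $qt\le n'\le qt+r_0$, is nonzero on a tensor
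$$\zeta=\omega_0^{\otimes q}\otimes\omega_1^{\otimes q}\otimes\eta,$$
where $\eta$ is a pure tensor of homogeneous elements.

Each position of $\zeta$ has a fixed parity. On arguments of fixed parities, every multilinear $V'$-polynomial agrees with some $\hat f$. So $\hat f(\zeta)\ne0$ for some $V$-polynomial $f$.

Now let $S_{n'}$ act on $W^{\otimes n'}$ with Koszul signs. By Lemma 6.4, the rule $(f,\zeta')\mapsto\hat f(\zeta')$ is a well-defined nonzero invariant pairing
$$P_{n'}(A)\times kS_{n'}\zeta\to W.$$
The two modules therefore have a common constituent $S^\lambda$.

Under the signed action, $\omega_0^{\otimes q}$ is isotypic of type $(q^{t_0})$ for $S_{qt_0}$. The factors of $\omega_1^{\otimes q}$ are odd, so its type for $S_{qt_1}$ is the conjugate of $(q^{t_1})$, namely $(t_1^{\,q})$. By the branching rule, $\lambda$ contains both rectangles. Lemma 6.2 gives $c_n(A)\ge C_1n^{-r}t^n$.

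This proves Theorem B, with $d=t$. Theorem A follows by Lemma 2.1. ∎

## 7. Proof of Theorem C

By Lemma 2.1 we may assume that $A$ is a $V$-algebra. The quotient $A/J$ is $V$-semisimple and is a costable ideal of $(A/J)^+$. So Lemma 3.1 gives the stated decomposition of $A/J$. For actions, this decomposition is due to Skryabin and Van Oystaeyen; see [G3, §2].

A finite-dimensional algebra is PI and has bounded height. So $d=t(A)$, by Proposition 6.3. Let $d'$ be the maximum in the statement, and choose $\nu$ with $J^\nu=0$.

**Proof that $t(A)\le d'$.** Put $I_i=Ae_iA$. The ideal $I_i+J$ is the preimage of $B_i$, so it is $V$-stable. Since $I_i^2=I_i$, the ideal $I_i=(I_i+J)^\nu$ is $V$-stable too.

Choose a basis of $A$ consisting of a basis of $J$ and, for each $i$, lifts to $I_i$ of a basis of $B_i$. Take a multilinear polynomial with $\nu$ alternating sets of size $t(A)$ that has a nonzero evaluation at basis elements.

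Some alternating set receives no element of $J$. It receives distinct basis elements, so the components $B_i$ represented in it have total dimension at least $t(A)$. Some monomial has a nonzero value. That value lies in $I_{i_1}\cdots I_{i_l}$ for some ordering $i_1,\dots,i_l$ of these components. Hence $e_{i_1}Ae_{i_2}\cdots Ae_{i_l}\ne0$, and $t(A)\le d'$.

**Proof that $t(A)\ge d'$.** Renumber so that $e_1Ae_2\cdots Ae_l\ne0$ and $d'=\sum_{i\le l}\dim B_i$. Put $J^0=A$. Choose integers $n_j\geq 0$ and elements $a_j\in J^{n_j}$ with
$$w=a_0e_1a_1e_2\cdots e_la_l\ne0$$
and with $\sum n_j$ maximal. Inserting an element of $J$ after any $e_i$ in this product then gives zero.

The operators $x\mapsto\sum a(hx)b$, with $a,b\in B_i$ and $h\in V$, form a unital algebra acting irreducibly on $B_i$. By Burnside's theorem, this algebra is all of $\operatorname{End}_k(B_i)$.

Let $\psi$ be a linear function on $B_i$, viewed as a function on $A$. Lifting the operator $x\mapsto\psi(x)1_{B_i}$ gives an operator $\varphi_\psi(x)=\sum a(hx)b$ on $A$, with $a\in e_iA$ and $b\in Ae_i$, such that
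$$\varphi_\psi(x)\in\psi(x)e_i+e_iJe_i\qquad(x\in A).$$

Fix $q\ge1$. In the word for $w$, replace each $e_i$ by a product of $q\dim B_i$ factors $\varphi_\psi(z)$. Here $\psi$ runs $q$ times through a basis of $B_i^*$, and all the variables $z$ are distinct. By the maximality of $\sum n_j$, the resulting expression equals $\big(\prod\psi(z)\big)w$.

Group the variables into $q$ sets of size $d'$, each containing one variable for every basis function $\psi$ of every $B_i$ with $i\le l$. Alternate in each set. The result is $w$ times a product of $q$ determinants on $B_1\times\dots\times B_l$, so it is not identically zero.

Expanding the sums and regarding the fixed coefficients as values of additional variables, we obtain a multilinear non-identity with $q$ alternating sets of size $d'$. Since $q$ is arbitrary, $t(A)\ge d'$. ∎
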